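\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avc}[1]{\langle #1\rangle^{\mathrm c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{\bf Free energy fluxes\\ and the equilibrium of a domain wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a many-body system with commuting conserved charges, the average currents are generated by free energy fluxes. Doyon and Durnin showed that these fluxes, contracted with the inverse temperatures, give a constant. We give a short proof of this Euler-scale Kubo-Martin-Schwinger (KMS) relation. In a quantum spin chain, we let the inverse temperatures jump at the origin, and use the fact that the charge in a long interval is stationary in the resulting Gibbs state. The jump of the free energy flux is then exactly a local average at the origin. Both the existence of the fluxes and the relation follow, at all temperatures. The only analytic input is the existence, uniqueness and continuity of KMS states: there is no clustering estimate, imaginary-time evolution or analytic continuation. The linearised argument gives the result for quantum and classical systems in any dimension, under the original hypotheses.
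\end{abstract}

\tableofcontents

\section{Introduction}

At large scales, a many-body system is described by its extensive conserved quantities $Q_i$. Its stationary states have the formal density matrix $\rho\propto e^{-W}$ with $W=\sum_i\beta^iQ_i$, and its Euler equations are fixed by the averages of the currents in these states. This holds for ordinary fluids, which have few charges, and for integrable models, which have many \cite{CDY,BCDF}. Each charge $Q_k$ generates a flow of its own, under which $Q_i$ has a current $j_{ki}$ \cite{DY}.

The average currents are not arbitrary functions of the potentials $\beta^i$. A symmetry of the charge-current correlations \cite{TV,GS,CDY,KaS} implies that they are gradients, $\av{j_{ki}}=\partial g_k/\partial\beta^i$, and the functions $g_k$ are called free energy fluxes. Doyon and Durnin \cite{DD} found a second constraint, the Euler-scale KMS (EKMS) relation: for a suitable choice of integration constants,
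\begin{equation}\label{intro}
\sum_k\beta^kg_k=G
\end{equation}
with $G$ independent of the state. Among its consequences is the conservation of entropy by the Euler equations in inhomogeneous external fields. They derive it in any dimension from general hypotheses, and state it as a theorem for quantum spin chains \cite[Thm A.1]{DD}.

Their proof, the only one we know of, has four stages. The fluxes are constructed from the correlation symmetry. The sum $\av{j_{ki}+j_{ik}}$ is identified with the first moment of a commutator of densities. This moment is evaluated by the KMS condition, which requires clustering of observables evolved in imaginary time. In spin chains that clustering is invoked near $\beta=0$, and the result is finally continued analytically in $\beta$.

Here we prove the spin chain theorem without any of these stages. We \emph{define} $g_i=-\sum_k\beta^k\av{j_{ki}}$, which is minus the current of $Q_i$ under the flow of $W$. We then consider the Gibbs state whose potentials are $\beta$ on the left of the origin and $\beta+\delta$ on the right. Under the flow of this inhomogeneous weight, $Q_i$ enters a long interval at rate $-g_i(\beta)$ and leaves it at rate $-g_i(\beta+\delta)$. The state is stationary, so the difference is absorbed at the wall. A two-line commutator computation shows that the absorption rate is $\sum_l\delta^lj_{il}(0)$. Hence $\partial g_i/\partial\beta^l=\av{j_{il}}$, and \eqref{intro} follows from the product rule.

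The closest earlier arguments concern the vanishing of equilibrium currents. Kapustin and Spodyneiko \cite{KS} deform a Hamiltonian on a half-line and use conservation to move the energy current away from the deformation. Kobayashi and Watanabe \cite{KW} use stationarity of an open chain and compare it with a ring. Both work with linear response and the decay of Kubo correlations, and both follow a charge that remains conserved under the deformation. We use the same ideas of half-line deformation and stationarity, but follow a charge whose conservation is broken at the wall, and compute the defect. The outcome resembles the contact theorem of classical fluids, which equates the bulk pressure with the force on a wall.

Section \ref{sec:setting} gives the setting and the standard facts that we use. Section \ref{sec:main} states the results, and section \ref{sec:app} illustrates them. The commutator computation is in section \ref{sec:overlap}, and the proofs are in section \ref{sec:proof}. For spin chains, the whole proof of \eqref{intro} consists of Lemma \ref{lem} and subsection \ref{ssec:chainproof}. Appendix \ref{app} justifies the usual formula for derivatives of averages in spin chains, which is needed only to write two corollaries in terms of correlation functions.

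\section{Extended systems and thermodynamic states}\label{sec:setting}

The charges are labelled by a finite set $I$. Repeated indices are summed, $\partial_l=\partial/\partial\beta^l$, $\hbar=1$, and $W=\beta^kQ_k$. We write $o(x)$ for the translate of an observable $o$, and $\avc{o\,o'}=\av{o\,o'}-\av{o}\av{o'}$.

\subsection{Quantum spin chains}\label{ssec:chains}

Each site of $\Z$ carries the same finite-dimensional Hilbert space, and an observable is local if it acts on finitely many sites. As in \cite[App.~A]{DD}, we are given self-adjoint local densities $q_i$ and self-adjoint, traceless, local currents $j_{ki}$. The charges $Q_k=\sum_xq_k(x)$ are in involution, in the sense that
\begin{equation}\label{cont}
\ri[Q_k,q_i(x)]=j_{ki}(x-1)-j_{ki}(x).
\end{equation}
Fix $r\geq1$ such that $[q_k(x),q_i(y)]=0$ for all $k,i$ whenever $|x-y|\geq r$.

By a Hamiltonian we mean a formal sum $K=\sum_xh_x$ of uniformly bounded self-adjoint terms, with $h_x$ supported within a fixed distance of $x$. The closure of $\ri[K,\cdot\,]$, defined on local observables, generates a dynamics \cite[Thm 6.2.4]{BR}. A KMS state for $K$ is a KMS state of this dynamics at inverse temperature $1$. We use three textbook facts.
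\begin{itemize}
\item[(K1)] Every Hamiltonian $K$ has a KMS state, and every such state $\omega$ is stationary: $\omega([K,o])=0$ for local $o$ \cite[Props 6.2.15 and 5.3.3]{BR}.
\item[(K2)] If $[K_n,o]\to[K,o]$ in norm for all local $o$, and $\omega_n$ is a KMS state for $K_n$, then every weak-$*$ limit point of $(\omega_n)$ is a KMS state for $K$. This is \cite[Prop.~5.3.25]{BR}, the dynamics converging strongly by the Trotter-Kato theorem.
\item[(K3)] For every $\beta\in\R^I$, the KMS state for $W$ is unique \cite{Araki}, \cite[Thm 6.2.47]{BR}.
\end{itemize}
We denote the state in (K3) by $\av{\cdots}_\beta$, or by $\av{\cdots}$. Being unique, it is translation invariant. The set of states is weak-$*$ compact, so (K2) and (K3) give, for any KMS states $\omega_n$ for $K_n$,
\begin{equation}\label{limit}
[K_n,o]\to[W,o]\ \text{ for all local }o
\quad\Longrightarrow\quad
\omega_n(o)\to\av{o}_\beta\ \text{ for all local }o.
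\end{equation}
In particular, $\av{o}_\beta$ is continuous in $\beta$.

\subsection{General systems in $d$ dimensions}\label{ssec:general}

In general the states are taken as given, and their properties are hypotheses. We adopt those of \cite[Sect.~2.1]{DD}. Space is $\R^d$ or $\Z^d$; on the lattice, integrals are sums and $\nabla$ is the backward difference. The densities and currents are local, densities commute at distances $r$ or more, and
\begin{equation}\label{contd}
\ri[Q_k,q_i(\bm x)]=-\nabla\cdot\bm j_{ki}(\bm x).
\end{equation}
There is a state $\av{\cdots}$ for each $\beta$ in a connected manifold $\mathcal M\subset\R^I$ containing $0$. With $\tau_t=e^{\ri t[W,\cdot]}$, the following hold for local $o,o'$.
\begin{itemize}
\item[(H1)] \emph{Invariance.} The states are invariant under translations and under the flows of the $Q_k$.
\item[(H2)] \emph{Clustering.} The function $\avc{(\tau_{-\ri s}o)\,o'(\bm x)}$ decays integrably, faster than $|\bm x|^{-d}$, uniformly in $s\in[0,1]$.
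\item[(H3)] \emph{KMS condition.} $\av{o'o}=\av{(\tau_{-\ri}o)\,o'}$.
\item[(H4)] \emph{Tangent relation.} Averages are continuously differentiable in $\beta$, and
\begin{equation}\label{tangent}
-\partial_l\av{o}=\avc{o\,Q_l}:=\int\dd^dx\,\avc{o\,q_l(\bm x)}.
\end{equation}
\item[(H5)] \emph{Infinite temperature.} At $\beta=0$, commutators and currents have zero average.
\end{itemize}
In a classical system $\ri[\cdot,\cdot]$ becomes the Poisson bracket, $\tau_{-\ri s}$ is omitted in (H2), and (H3) reads $\av{\{o',o\}}=\av{\{W,o\}\,o'}$.

\section{Main results: the Euler-scale KMS relation}\label{sec:main}

Define
\begin{equation}\label{defg}
g_i(\beta)=-\beta^k\av{j_{ki}}_\beta,\qquad B_{kil}=\avc{j_{ki}\,Q_l}.
\end{equation}

\begin{theorem}\label{thm:chain}
In a quantum spin chain as in subsection \ref{ssec:chains}, the real functions $g_i$ are continuously differentiable on $\R^I$. For all $\beta\in\R^I$,
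\begin{equation}\label{ekms}
\partial_lg_i=\av{j_{il}},\qquad \beta^ig_i=0.
\end{equation}
Moreover,
\begin{align}
\av{j_{il}+j_{li}}&=-\beta^k\partial_l\av{j_{ki}}=\beta^kB_{kil},\label{swap}\\
\beta^k\beta^i\av{j_{ki}}&=\tfrac12\beta^k\beta^i\beta^lB_{kil}=0.\label{contract}
\end{align}
\end{theorem}

This is all of \cite[Thm A.1]{DD}. The first equation in \eqref{ekms} says that the $g_i$ are free energy fluxes, and the second is \eqref{intro}. The formula for $g_i$ in \eqref{defg} is a conclusion in \cite{DD} and the starting point here. The constant $G$ is necessarily zero, since \eqref{intro} can be evaluated at $\beta=0$.

The proof gives an exact finite-difference form of \eqref{ekms}. Write $Q_l^{>a}=\sum_{x>a}q_l(x)$ and $Q_l^{\leq a}=\sum_{x\leq a}q_l(x)$. For any $\beta,\delta\in\R^I$, and any KMS state $\omega_\delta$ for the domain wall Hamiltonian $W+\delta^lQ_l^{>0}$,
\begin{equation}\label{wall}
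g_i(\beta+\delta)-g_i(\beta)=\delta^l\,\omega_\delta\big(j_{il}(0)\big).
\end{equation}

The general form of the result of \cite{DD} is the following.

\begin{theorem}\label{thm:general}
In a quantum or classical system satisfying the hypotheses of subsection \ref{ssec:general}, relations \eqref{ekms}, \eqref{swap} and \eqref{contract} hold on $\mathcal M$ for each spatial component of the currents.
\end{theorem}

\section{Applications and examples}\label{sec:app}

Nothing in this section is used in the proofs. For the applications to hydrodynamics and to the thermodynamic Bethe ansatz, see \cite[Sect.~4]{DD}.

\subsection{Correlation symmetry and entropy currents}

By \eqref{tangent} and \eqref{ekms}, $B_{kil}=-\partial_l\partial_ig_k$. The symmetry $B_{kil}=B_{kli}$, from which the fluxes are usually constructed, is thus a corollary. The entropy currents are local averages,
\[
\mathsf j^s_k:=\beta^i\av{j_{ki}}-g_k=\beta^i\av{j_{ki}+j_{ik}},
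\]
and $\beta^k\mathsf j_k^s=0$ by \eqref{contract}. If the energy is the only charge, \eqref{contract} is the vanishing of the equilibrium energy current \cite{KS}.

\subsection{Free fermions}

As a check, take charges of the XX chain with one-particle eigenvalues $h_i(p)$, and set $w=\beta^kh_k$ and $F(w)=-\log(2\cosh\frac w2)$. The traceless currents have the familiar averages $\av{j_{ki}}=\int_{-\pi}^{\pi}\frac{\dd p}{2\pi}\,h_k'h_iF'(w)$. An integration by parts in \eqref{defg} gives $g_i=\int_{-\pi}^{\pi}\frac{\dd p}{2\pi}\,h_i'F(w)$. This generates the currents, and $\beta^ig_i$ vanishes because $w'F(w)$ is the derivative of a periodic function.

\section{An overlap relation}\label{sec:overlap}

Two commuting charges, restricted to overlapping half-lines, fail to commute only at the two ends of the overlap. The following operator identity takes the place of the first-moment relation of \cite{DD}.

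\begin{lemma}\label{lem}
In a quantum spin chain, for $b-a\geq r$,
\begin{equation}\label{overlap}
\ri[Q_l^{>a},Q_i^{\leq b}]=-j_{il}(a)-j_{li}(b).
\end{equation}
\end{lemma}

\begin{proof}
The commutator has finitely many nonzero terms, so
\[
D(a,b)=\ri[Q_l^{>a},Q_i^{\leq b}]+j_{il}(a)+j_{li}(b)
\]
is local and traceless. For $b-a\geq r$, a density added at one end of the overlap commutes with every density beyond the other end. Hence, by \eqref{cont},
\begin{equation}\label{moves}
\begin{aligned}
D(a,b+1)-D(a,b)&=\ri[Q_l,q_i(b+1)]+j_{li}(b+1)-j_{li}(b)=0,\\
D(a-1,b)-D(a,b)&=\ri[q_l(a),Q_i]+j_{il}(a-1)-j_{il}(a)=0.
\end{aligned}
\end{equation}
So $D(a,b)$ is the same for all such pairs $(a,b)$, and therefore equals all its translates. A local operator with this property is a multiple of the identity. Being traceless, it is zero.
\end{proof}

The last step is a standard device; see for instance \cite{Fukai} for a recent use with generalised currents.

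\section{Proof of the EKMS relation}\label{sec:proof}

\subsection{Quantum spin chains: proof of Theorem \ref{thm:chain}}\label{ssec:chainproof}

Fix $\beta,\delta\in\R^I$, and let $\omega_\delta$ be a KMS state for $K=W+\delta^lQ_l^{>0}$. Let $A=\sum_{-L<x\leq L}q_i(x)$ with $L\geq r$, so that $[Q_l^{>0},A]=[Q_l^{>0},Q_i^{\leq L}]$. Using \eqref{cont} for $W$ and \eqref{overlap} for $Q_l^{>0}$,
\begin{equation}\label{balance}
\ri[K,A]=\beta^kj_{ki}(-L)-(\beta+\delta)^kj_{ki}(L)-\delta^lj_{il}(0).
\end{equation}
Apply $\omega_\delta$. The left-hand side gives zero, by (K1).

The translated state $o\mapsto\omega_\delta(o(\pm L))$ is a KMS state for $W+\delta^lQ_l^{>\mp L}$. On any fixed local observable, this Hamiltonian acts for large $L$ as $(\beta+\delta)^kQ_k$ (upper sign) or as $\beta^kQ_k$ (lower sign). By \eqref{limit}, the averages of the first two terms on the right of \eqref{balance} thus tend to $-g_i(\beta)$ and $+g_i(\beta+\delta)$. We obtain \eqref{wall}:
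\[
g_i(\beta+\delta)-g_i(\beta)=\delta^l\,\omega_\delta\big(j_{il}(0)\big).
\]

Now let $\delta\to0$. By \eqref{limit} again, $\omega_\delta(j_{il}(0))\to\av{j_{il}}_\beta$. So $g_i$ is differentiable, with continuous derivatives $\partial_lg_i=\av{j_{il}}$. Then
\begin{equation}\label{product}
\partial_l(\beta^ig_i)=g_l+\beta^i\av{j_{il}}=0
\end{equation}
by the definition of $g_l$. Hence $\beta^ig_i$ is constant, and it vanishes at $\beta=0$. This proves \eqref{ekms}.

For the two corollaries, differentiate $g_i=-\beta^k\av{j_{ki}}$ using the tangent relation \eqref{tangent}, which holds in spin chains (appendix \ref{app}). This gives \eqref{swap}. Contracting \eqref{swap} with $\beta^i\beta^l$ and using $\beta^ig_i=0$ gives \eqref{contract}. \qed

\subsection{General systems: proof of Theorem \ref{thm:general}}

The hypotheses provide only homogeneous states, so we use the balance \eqref{balance} in its linearised form. By relabelling the axes, it suffices to treat the first spatial component. Let $\bm e$ be the unit vector in that direction, and abbreviate $q_i(y)=q_i(y\bm e)$ and $j_{ki}(y)=j^1_{ki}(y\bm e)$. Now $Q_l^{>a}$ and $Q_i^{\leq b}$ denote the charges in the half-spaces $x^1>a$ and $x^1\leq b$.\footnote{If the densities are distributions, average the end points and the transverse position against compactly supported test functions of unit integral. The computations are unchanged.}

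\medskip\noindent\emph{The overlap relation holds on average.} For $b-a\geq r$, consider the local observable
\[
D(a,b)=\int_{y\leq b}\dd y\;\ri[Q_l^{>a},q_i(y)]+j_{il}(a)+j_{li}(b).
\]
Let $\bar D(a,b)$ be its integral over transverse translations. This is $\ri[Q_l^{>a},Q_i^{\leq b}]$ plus the fluxes through the planes $x^1=a$ and $x^1=b$. Inside a connected correlation with $q_k(0)$, transverse integrals converge and transverse derivatives integrate to zero, by (H2). There, \eqref{contd} reduces to the one-dimensional continuity equation. The computation \eqref{moves}, with derivatives in place of differences in the continuum, then shows that $\avc{\bar D(a,b)\,q_k(0)}$ does not depend on $(a,b)$.

The function $z\mapsto\avc{\bar D(a+z,b+z)\,q_k(0)}$ is thus constant. It is also integrable, so it vanishes. Its integral is $\avc{D(a,b)\,Q_k}=-\partial_k\av{D(a,b)}$. By connectedness of $\mathcal M$ and (H5), $\av{D(a,b)}=0$. Taking $(a,b)=(0,L)$ with $L\geq r$,
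\begin{equation}\label{avoverlap}
\av{j_{il}+j_{li}}=-\int_{-L<y\leq L}\dd y\,\av{\ri[Q_l^{>0},q_i(y)]}.
\end{equation}

\medskip\noindent\emph{Linearised stationarity.} This step is the Kubo identity, as used in \cite{DD,KS}. Since $\partial_s\tau_{-\ri s}o=\tau_{-\ri s}[W,o]$, hypotheses (H3) and (H1) give
\[
\av{\ri[o',o]}=\int_0^1\dd s\,\avc{(\tau_{-\ri s}\,\ri[W,o])\,o'}.
\]
By \eqref{contd}, therefore,
\[
\av{\ri[q_l(\bm x),q_i(\bm y)]}=-\nabla_{\bm y}\cdot\bm F(\bm x-\bm y),
\qquad
\bm F(\bm x)=\beta^k\int_0^1\dd s\,\avc{(\tau_{-\ri s}\,\bm j_{ki}(0))\,q_l(\bm x)}.
\]
Insert this in \eqref{avoverlap}. The transverse derivatives drop out on integrating over $x^1>0$, and the $y$ integral leaves its two end points:
\[
\av{j_{il}+j_{li}}=\int_{x^1>0}\dd^dx\,\big(F^1(\bm x-L\bm e)-F^1(\bm x+L\bm e)\big)=\int_{-L<x^1\leq L}\dd^dx\,F^1(\bm x).
\]
Let $L\to\infty$. In the integral over all space we may remove $\tau_{-\ri s}$. Indeed, by (H1),
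\[
\partial_s\avc{(\tau_{-\ri s}o)\,q_l(\bm x)}=-\avc{(\tau_{-\ri s}o)\,[W,q_l(\bm x)]},
\]
which is a divergence by \eqref{contd} and integrates to zero by (H2). In the classical case $\tau_{-\ri s}$ is absent from the start. In both cases,
\[
\av{j_{il}+j_{li}}=\beta^kB_{kil}.
\]

With (H4), this is \eqref{swap}. It gives $\partial_lg_i=-\av{j_{li}}+\beta^kB_{kil}=\av{j_{il}}$. Then \eqref{product} yields $\beta^ig_i=0$ on the connected manifold $\mathcal M$, and \eqref{contract} follows as before. \qed

\section{Conclusion}

The EKMS relation of Doyon and Durnin expresses a balance of charge at a domain wall in equilibrium. The flux $g_i$ is minus the current of $Q_i$ under the flow that defines the state. Its jump across the wall is the rate at which the wall absorbs $Q_i$, and the overlap relation identifies this rate with the currents generated by $Q_i$. In spin chains the balance is exact for a jump of any size, and uniqueness of the KMS state is enough to differentiate it. It would be interesting to extend \eqref{wall} to quasi-local charges, since uniqueness in one dimension is known well beyond finite range.

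\appendix

\section{The tangent relation in quantum spin chains}\label{app}

We show that \eqref{tangent} holds in spin chains for all $\beta\in\R^I$, with an absolutely convergent sum that is continuous in $\beta$. This is not used for \eqref{ekms} or \eqref{wall}. As in \cite[App.~A]{DD}, we approximate the chain by rings.

We use the clustering theorem of Kimura and Kuwahara \cite[Thm 1]{KK}; see \cite{BC} for an exponential version. Consider a finite open chain of spins of a fixed dimension, with a Hamiltonian of range at most $R$ and interaction strength at most $J$ per site, not necessarily translation invariant. In its Gibbs state at inverse temperature $1$, observables whose supports are at distance $\ell$ satisfy
\begin{equation}\label{clust}
|\avc{o\,o'}|\leq C\,\|o\|\,\|o'\|\,e^{-c\sqrt\ell},
\end{equation}
where $C,c>0$ can be chosen in terms of $R$ and $J$, independently of the length of the chain.

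Close the sites $-N,\ldots,N$ into a ring, translate the densities and currents periodically, and let $\av{\cdots}_N$ be the Gibbs state of the resulting $W$. For large $N$, \eqref{cont} holds on the ring, and summing it over $x$ shows that the ring charges commute. Hence, for a fixed local $o$,
\begin{equation}\label{ring}
-\partial_l\av{o}_N=\sum_{|x|\leq N}\avc{o\,q_l(x)}_N.
\end{equation}
Extended by the trace on the remaining sites, $\av{\cdots}_N$ is a KMS state for the ring Hamiltonian. It converges to $\av{\cdots}_\beta$ by \eqref{limit}.

List the sites in the order $0,1,-1,2,-2,\ldots,N,-N$. The ring becomes an open chain with at most twice the range, in which $o$ and $q_l(x)$ are at distance at least $|x|$ minus a constant. By \eqref{clust}, the terms of \eqref{ring} have a summable bound, uniform in $N$ and in $\beta$ on compact sets. The right-hand side of \eqref{ring} therefore converges, boundedly on compact sets, to $\sum_x\avc{o\,q_l(x)}$. This is a locally uniformly convergent series of continuous functions of $\beta$. Integrating \eqref{ring} in $\beta^l$ and letting $N\to\infty$ proves \eqref{tangent}.

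\end{document}
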